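\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Short constructions for the SLCE]
{Short Constructions of Singular Solutions to the Special Lagrangian Curvature Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three counterexample theorems of Qiu and Tao for
the special Lagrangian curvature equation. In dimension three, we obtain a
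Lipschitz viscosity solution whose gradient jumps across a flat round disc.
It is built from the quadratic $|y|^2/2$ by the Cauchy--Kovalevskaya theorem
and a Legendre transform in one variable. In dimension two, a single
closed-form family of surfaces of revolution gives both the Lipschitz
solution and the failure of $C^{1,\beta}$ estimates for $\beta>1/3$.
\end{abstract}

\maketitle

\section{Introduction}

An oriented hypersurface of $\R^{n+1}$ with principal curvatures
$\kappa_1,\dots,\kappa_n$ satisfies the special Lagrangian curvature equation
(SLCE) with phase $\Theta$ if
\begin{equation}\label{eq:SLCE}
\sum_{j=1}^n\arctan\kappa_j=\Theta .
\end{equation}
The equation is due to Smith \cite{Smi13}. Replacing the curvatures by the
eigenvalues of a Hessian gives the special Lagrangian equation of Harvey and
Lawson \cite{HL82}.

For the latter equation, interior Hessian estimates hold for convex solutions
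\cite{CWY09} and for $|\Theta|\ge(n-2)\pi/2$ \cite{WY14}. Below this
threshold, Nadirashvili--Vl\u{a}du\c{t} \cite{NV10} and Wang--Yuan
\cite{WY13} found viscosity solutions that are $C^1$ but not $C^2$.
Mooney--Savin \cite{MS24} found Lipschitz solutions that are not $C^1$, and
Mooney--Shankar \cite{MSh25} extended these to all subcritical phases.

For the SLCE, Qiu and Zhou \cite{QZ24} obtained interior curvature estimates
in the convex case and at the critical phase. Qiu and Tao \cite{QT26} then
showed, in three theorems, that regularity can fail without such hypotheses.
The aim of this paper is to prove all three theorems more simply. Throughout,
\[
0<\Theta<\frac\pi2,\qquad \tau:=\cot\Theta,
\]
with $\Theta$ arbitrary in this range, and graphs carry the upward normal.

The first theorem gives a corner in dimension two.

\begin{theorem}[{\cite[Theorem 1.1]{QT26}}]\label{thm:corner}
Let $n=2$ and $\alpha>0$. On some rectangle $Q$ centered at the origin,
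\eqref{eq:SLCE} has a viscosity solution $u\in C^{0,1}(Q)\setminus C^1(Q)$
which is classical in $Q\setminus\{z=0\}$ and satisfies
\begin{equation}\label{eq:corner}
u(y,z)=\alpha|z|-\frac{\tau\sqrt{1+\alpha^2}}{2}\,y^2
+O\bigl(|z|^{3/2}+y^2|z|+y^4\bigr)
\qquad\text{as }(y,z)\to0 .
\end{equation}
\end{theorem}

The second rules out interior curvature estimates for smooth solutions. A
closely related result was obtained by Wu \cite{Wu26}.

\begin{theorem}[{\cite[Theorem 1.2]{QT26}}]\label{thm:blowup}
Let $n=2$. There are a rectangle $Q$ centered at the origin and solutions
$u_\eps$ of \eqref{eq:SLCE}, smooth near $\overline Q$ and with
$\kappa_1,\kappa_2>-\tau$, such that
$\sup_\eps\|u_\eps\|_{C^{1,1/3}(Q)}<\infty$, while as $\eps\downarrow0$
\[
|D^2u_\eps(0)|\to\infty,\qquad
[Du_\eps]_{C^{0,\beta}(Q)}\to\infty\quad\text{for all }\beta\in(1/3,1].
\]
The $u_\eps$ converge uniformly to a function
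$u_0\in C^{1,1/3}(Q)\setminus C^2(Q)$ with
\begin{equation}\label{eq:limit}
u_0(0,z)=\frac{3c_\Theta}{4}|z|^{4/3}+O(z^2),\qquad
c_\Theta=\Bigl(\frac{6(1+\tau^2)}{\tau}\Bigr)^{1/3}.
\end{equation}
\end{theorem}

For these two theorems we use the surfaces of revolution of \cite{QT26}.
There they arise as parallel surfaces of surfaces of constant Gauss curvature,
and are controlled through estimates on the focal factors. Wu takes the slope
of the meridian as the independent variable, and studies the resulting ODE
system and its perturbations. We adopt Wu's variable and write the solution
down. This is possible because a Weingarten relation on a surface of
revolution reduces to a first-order equation, a known fact (see, e.g.,
\cite{CC22}). One identity between complex numbers verifies \eqref{eq:SLCE},
and both theorems are read off from a factor $t^2+\eps$ in the formula.

The third theorem is the hardest, and it is the one we simplify most.

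\begin{theorem}[{\cite[Theorem 1.3]{QT26}}]\label{thm:disc}
Let $n=3$. There are a smooth bounded domain $\Omega\subset\R^3$, a compact
real-analytic embedded surface with boundary $\Gamma\Subset\Omega$, and a
viscosity solution $u\in C^{0,1}(\Omega)\setminus C^1(\Omega)$ of
\eqref{eq:SLCE} which is classical in $\Omega\setminus\Gamma$ and whose
gradient jumps across $\Gamma\setminus\partial\Gamma$.
\end{theorem}

In our example $\Gamma$ is a flat round disc and $\Omega$ is an ellipsoid. The
general plan, here as in \cite{QT26}, is that of Mooney and Savin \cite{MS24}:
take a degenerate dual potential on a sublevel set $K$ of its phase, continue
it across $\partial K$ by the Cauchy--Kovalevskaya theorem, and transform
back. We make three changes.

First, \cite{QT26} starts from the rational potential of \cite{MS24} and
locates a minimum of its phase by a fourth-order expansion and the second
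variation of eigenvalues. We observe that the gradient dependence of the SLCE
creates such a minimum by itself. The quadratic $|y|^2/2$ works for every
$\Theta$, and its phase is given by the monotone formula \eqref{eq:phase}.

Second, we dualize only one variable. The resulting coordinates appear in
\cite{MS24,QT26} as a tool for proving that a gradient map is injective.
Working in them from the start, we only have to conjugate a convex function of
one variable, and $K$ need not be small or convex. The continuation has the
form $|y|^2/2+\sigma^3$, and its convexity comes from differentiating a cube
twice. This replaces the analysis of the first and second normal derivatives
of a Hessian determinant.

Third, we check the viscosity inequality on $\Gamma$ directly from the
min--max principle, so no approximating subsolutions are needed.

Apart from calculus and linear algebra, the proofs use only the
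Cauchy--Kovalevskaya theorem, and that only for Theorem~\ref{thm:disc}.

\section{Preliminaries}

We fix the viscosity convention, describe the partial Legendre transform, and
write down the rotational solutions. Points of $\R^n$ are written
$(y,z)\in\R^{n-1}\times\R$. For a vector $v$ with $n$ components, $v'$ denotes
the first $n-1$ of them.

\subsection{Graphs and test functions}

The principal curvatures of the graph of $u$ are the eigenvalues of
$P(Du)^{-1}D^2u$, where
\[
P(p):=\sqrt{1+|p|^2}\,(I+p\otimes p).
\]
The upper left $(n-1)\times(n-1)$ block of $P(p)$ is
$B(p):=\sqrt{1+|p|^2}\,(I+p'\otimes p')$. For a symmetric matrix $M$, the
eigenvalues of $P(p)^{-1}M$ are, in increasing order,
\begin{equation}\label{eq:minmax}
\kappa_j=\min_{\dim L=j}\ \max_{v\in L\setminus\{0\}}
\frac{v\cdot Mv}{v\cdot P(p)v}.
\end{equation}
Set $F(p,M):=\sum_j\arctan\kappa_j$. A continuous function $u$ is a
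\emph{viscosity solution} of \eqref{eq:SLCE} if
$F(D\varphi,D^2\varphi)\ge\Theta$ wherever a $C^2$ function $\varphi$ touches
$u$ from above, and $F(D\varphi,D^2\varphi)\le\Theta$ wherever $\varphi$
touches $u$ from below. By \eqref{eq:minmax}, $F$ is nondecreasing in $M$, so
both conditions hold on any open set where $u$ is a classical solution.

On the singular sets we use the following bound. For $n=2$ it is the
test-function argument of \cite[Section 3]{QT26}.

\begin{lemma}\label{lem:test}
Let $\varphi(y,z)$ and $f(y)$ be $C^2$, and let $\varphi(\cdot,0)$ touch $f$
from below at $y_0$. Put $p=D\varphi(y_0,0)$. Then $p'=Df(y_0)$ and
\[
F\bigl(p,D^2\varphi(y_0,0)\bigr)<\frac\pi2+\sum_{j=1}^{n-1}\arctan\mu_j,
\]
where $\mu_1\le\dots\le\mu_{n-1}$ are the eigenvalues of $B(p)^{-1}D^2f(y_0)$.
\end{lemma}

\begin{proof}
At the contact point, $D_y\varphi=Df$ and $D_y^2\varphi\le D^2f$. Restricting
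\eqref{eq:minmax} to subspaces of $\R^{n-1}\times\{0\}$ gives
$\kappa_j\le\mu_j$ for $j<n$. Finally, $\arctan\kappa_n<\pi/2$.
\end{proof}

\subsection{Partial Legendre duality in dimension three}

Given a function $W$ of $\xi=(y,t)\in\R^2\times\R$, define
\begin{equation}\label{eq:N}
X:=(y,W_t),\qquad p:=(-D_yW,\,t),\qquad N[W]:=P(p)\,DX+i\,Dp,
\end{equation}
where $DX$ and $Dp$ are Jacobian matrices with respect to $\xi$. Set
\[
G[W]:=\arg\bigl(e^{-i\Theta}\det N[W]\bigr)\in(-\pi,\pi).
\]
This is an analytic function of $(\xi,DW,D^2W)$ on the open set where
$e^{-i\Theta}\det N[W]\notin(-\infty,0]$. Note that $W_{tt}$ is allowed to
vanish.

\begin{lemma}\label{lem:dual}
Let $W$ be analytic, with $G[W]=0$ and $W_{tt}>0$. Then $X$ is a local
diffeomorphism, and $u\circ X=tW_t-W$ locally defines an analytic solution $u$
of \eqref{eq:SLCE} with $Du\circ X=p$.
\end{lemma}

\begin{proof}
We have $\det DX=W_{tt}>0$ and $d(tW_t-W)=p\cdot dX$. Hence $Du\circ X=p$ and
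$D^2u\,DX=Dp$, so that
\[
\det N[W]=W_{tt}\det\bigl(P(p)+iD^2u\bigr)
=W_{tt}\det P(p)\prod_{j=1}^3(1+i\kappa_j).
\]
Thus $F(Du,D^2u)-\Theta$ is a multiple of $2\pi$. It vanishes because
$|F|<3\pi/2$ and $|\Theta|<\pi/2$.
\end{proof}

We write $G^{jl}$ for the derivatives of $G$ with respect to the entries of
the Hessian, and sum over repeated indices.

\begin{theorem}[Cauchy--Kovalevskaya]\label{thm:CK}
Let $S\subset\R^3$ be a closed analytic surface with normal $\eta$, let $W_0$
be analytic near $S$, and let $G$ be a second-order operator which is analytic
near the $2$-jets of $W_0$ along $S$. Suppose that $G=0$ and
$G^{jl}\eta_j\eta_l\ne0$ at these jets. Then $G[V]=0$ has an analytic solution
$V$ near $S$ which has the same $2$-jet as $W_0$ at every point of $S$.
\end{theorem}

This is the usual noncharacteristic Cauchy problem \cite[Chapter 1]{Fol95}. In
coordinates flattening $S$, the implicit function theorem solves the equation
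for the second normal derivative, and the local analytic solutions glue by
uniqueness.

\subsection{Rotational solutions in dimension two}

Put $k:=1+\tau^2$. For $\eps<1$ and $t\in\R$, define
\[
c:=\frac1{\sqrt{1+t^2}},\qquad
m:=\Bigl(kc^2+\frac{k}{\tau^2(1-\eps)}\Bigr)^{1/2},\qquad
R_\eps(t):=m-\tau c>0,\qquad
\ell:=\tau-\frac{kc}{m}.
\]
Here $t$ will be the slope of the meridian, $\ell$ its radius of curvature,
and $R_\eps$ its distance from the axis. From $dm/dc=kc/m$, $dc/dt=-tc^3$ and
$\tau^2m^2-k^2c^2=kc^2(t^2+\eps)/(1-\eps)$, we get
\begin{equation}\label{eq:E}
\frac{dR_\eps}{dt}=tc^3\ell,\qquad
c^3\ell=(t^2+\eps)E(\eps,t),\qquad
E:=\frac{kc^5}{(1-\eps)\,m\,(\tau m+kc)}.
\end{equation}
The function $E$ is smooth, positive, and even in $t$.

\begin{lemma}\label{lem:rot}
Let $J$ be an interval on which $t^2+\eps\ge0$, and let $Z$ be a primitive of
$(t^2+\eps)E(\eps,t)$ on $J$. Let $t(z)$ be the inverse of $Z$, and put
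$r(z):=R_\eps(t(z))$. Then $r\in C^1(Z(J))$ and $r_z=t(z)$. The function
$\sqrt{r(z)^2-y^2}$ is a smooth solution of \eqref{eq:SLCE} wherever
$|y|<r(z)$ and $t(z)^2+\eps>0$.
\end{lemma}

\begin{proof}
Where $t^2+\eps>0$, \eqref{eq:E} gives $\ell>0$, $r_z=t$ and
$r_{zz}=1/(c^3\ell)$. This excludes at most one point, to which $r_z=t$
extends by continuity. The graph lies on the surface of revolution with
profile $r$, and its normal points away from the axis. Its principal
curvatures are therefore $c^3r_{zz}=1/\ell$ and $-c/r$. Since
$k=(\tau+i)(\tau-i)$,
\[
(\ell+i)(r-ic)
=(\tau+i)\Bigl(1-\frac{(\tau-i)c}{m}\Bigr)\bigl(m-(\tau+i)c\bigr)
=(\tau+i)\,\frac{|m-(\tau+i)c|^2}{m}.
\]
Taking arguments gives $\arctan(1/\ell)-\arctan(c/r)=\arg(\tau+i)=\Theta$.
\end{proof}

\section{A Lipschitz solution in dimension two}

We take $\eps<0$, start the meridian at a simple zero of $t^2+\eps$, and
reflect it as in \cite{QT26}.

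\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Apply Lemma~\ref{lem:rot} with $\eps=-\alpha^2$, $J=[\alpha,\alpha+1]$ and
$Z(\alpha)=0$. At $t=\alpha$ we have $\ell=0$, that is, $m=kc/\tau$. Hence
\[
r_0:=r(0)=\frac{1}{\tau\sqrt{1+\alpha^2}}.
\]
Since $Z(t)$ is comparable to $(t-\alpha)^2$ on $J$, we have
$t(z)=\alpha+O(z^{1/2})$. So the increasing function $r$ satisfies
$r(z)=r_0+\alpha z+O(z^{3/2})$. Define
\[
u(y,z):=\sqrt{r(|z|)^2-y^2}-r_0
\qquad\text{on }Q:=\{|y|<r_0/2,\ |z|<Z(\alpha+1)\}.
\]
This function is Lipschitz, and it is a classical solution for $z\neq0$. The
expansion $u=r(|z|)-r_0-y^2/(2r(|z|))+O(y^4)$ gives \eqref{eq:corner}.

Let $f(y):=u(y,0)$ and $g:=(1+f_y^2)^{1/2}=r_0(r_0^2-y^2)^{-1/2}$. Then
\[
f_{yy}=-g^3/r_0,\qquad u_z(y,0^\pm)=\pm\alpha g.
\]
Thus $u\notin C^1(Q)$, and no $C^2$ function touches $u$ from above on
$\{z=0\}$. If $\varphi$ touches $u$ from below at $(y,0)$, then
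$\varphi_y=f_y$ and $|\varphi_z|\le\alpha g$ there. So $p=D\varphi(y,0)$
satisfies $1+|p|^2\le(1+\alpha^2)g^2$, and in Lemma~\ref{lem:test}
\[
\mu_1=\frac{f_{yy}}{g^2\sqrt{1+|p|^2}}
\le-\frac1{r_0\sqrt{1+\alpha^2}}=-\tau .
\]
Therefore $F(D\varphi,D^2\varphi)<\pi/2-\arctan\tau=\Theta$ at $(y,0)$.
\end{proof}

\section{Failure of curvature estimates in dimension two}

We now let $\eps\downarrow0$, so that $t^2+\eps$ acquires a double zero.

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
For $0\le\eps\le1/2$, apply Lemma~\ref{lem:rot} with $J=[-1,1]$ and $Z(0)=0$,
and call the resulting functions $Z_\eps$, $t_\eps$, $r_\eps$. Choose $b>0$
such that $E\ge12b$ and $R_\eps\ge2b$ for $(\eps,t)\in[0,1/2]\times J$. For
$s\le t$ in $J$,
\[
Z_\eps(t)-Z_\eps(s)\ge4b(t^3-s^3)\ge b(t-s)^3 .
\]
Hence $Z_\eps(J)\supset[-4b,4b]$, and on $[-4b,4b]$
\begin{equation}\label{eq:holder}
[t_\eps]_{C^{0,1/3}}\le b^{-1/3},\qquad
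b\,|t_\eps-t_0|^3\le|Z_\eps(t_\eps)-Z_\eps(t_0)|
\le\sup_J|Z_0-Z_\eps|\longrightarrow0 .
\end{equation}
Define
\[
u_\eps(y,z):=\sqrt{r_\eps(z)^2-y^2}-r_\eps(0),\qquad Q:=(-b,b)^2 .
\]
For $\eps>0$ this is a smooth solution near $\overline Q$. The equation itself
gives $\arctan\kappa_j>\Theta-\pi/2$, that is, $\kappa_j>-\tau$.

Because $r_\eps=R_\eps(t_\eps)$ and $\partial_zr_\eps=t_\eps$, the pair
$(u_\eps,Du_\eps)$ is a fixed smooth function of
$(\eps,y,t_\eps(z))\in[0,1/2]\times[-b,b]\times J$. By \eqref{eq:holder}, the
$u_\eps$, including $u_0$, are uniformly bounded in $C^{1,1/3}(Q)$, and
$u_\eps\to u_0$ in $C^1(\overline Q)$.

On the line $y=0$ we have $\partial_zu_\eps=t_\eps(z)$. In particular,
\[
\partial_z^2u_\eps(0)=\frac1{\eps E(\eps,0)}\longrightarrow\infty .
\]
At $\eps=t=0$ we have $m=k/\tau$ and $E=\tau/(2k)$. Hence
$Z_0(t)=(t/c_\Theta)^3\bigl(1+O(t^2)\bigr)$ and
\[
t_0(z)=c_\Theta\sgn(z)|z|^{1/3}+O(|z|).
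\]
Integration gives \eqref{eq:limit}, so $u_0\notin C^2(Q)$. Finally, for
$\beta>1/3$,
\[
\liminf_{\eps\downarrow0}\,[Du_\eps]_{C^{0,\beta}(Q)}
\ge\sup_{0<|z|<b}\frac{|t_0(z)|}{|z|^\beta}=\infty .\qedhere
\]
\end{proof}

\section{A subcritical Lipschitz solution in dimension three}

In this section we prove Theorem~\ref{thm:disc}. The starting point is
\[
W_0(y,t):=\tfrac12|y|^2,\qquad (y,t)\in\R^2\times\R .
\]
For this function, \eqref{eq:N} gives $p=(-y,t)$, $DX=\diag(1,1,0)$ and
$Dp=\diag(-1,-1,1)$. Hence
\[
N[W_0]=\begin{pmatrix}B(p)-iI&0\\ \ast&i\end{pmatrix}.
\]
The eigenvalues of $B(p)$ are $w$ and $w(1+|y|^2)$, where
$w:=\sqrt{1+|y|^2+t^2}$. So $\det N[W_0]$ is nonzero, with argument
\begin{equation}\label{eq:phase}
\vartheta(y,t)=\frac\pi2-\arctan\frac1w-\arctan\frac1{w(1+|y|^2)} .
\end{equation}
Set $\rho:=G[W_0]=\vartheta-\Theta$.

As a function of $|y|^2$ and $t^2$, the phase $\vartheta$ is analytic and has
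positive partial derivatives. It vanishes at the origin and tends to $\pi/2$
at infinity. Therefore $S:=\{\rho=0\}$ is a closed analytic surface on which
$D\rho\ne0$, and it bounds the compact set
\[
K:=\{\rho\le0\}=\{|y|\le d,\ |t|\le T(y)\},
\]
where $d>0$, $T(y)>0$ for $|y|<d$, and $T(y)=0$ for $|y|=d$. Moreover,
\begin{equation}\label{eq:rho}
\rho_t\ne0\quad\text{if }t\ne0,\qquad\qquad \rho_{tt}>0\quad\text{if }t=0 .
\end{equation}

\begin{lemma}\label{lem:symbol}
At every $2$-jet of $W_0$ we have $G^{jl}\eta_j\eta_l<0$ for all
$\eta\in\R^3\setminus\{0\}$.
\end{lemma}

\begin{proof}
Write $N=N[W_0]$ and $P=P(p)$, and extend the dot product bilinearly to
$\C^3$. Adding $s\,\eta\eta^T$ to the Hessian adds $s\,q\eta^T$ to $N$, where
$q=\eta_3Pe_3-i(\eta',0)$. Differentiating $\Im\log\det N$ in $s$ gives
\[
G^{jl}\eta_j\eta_l=\Im(\eta\cdot v),\qquad v:=N^{-1}q .
\]
With $\zeta:=(v',-\eta_3)$, the equation $Nv=q$ reads
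$P\zeta=i(v'-\eta',-v_3)$. In particular, $\zeta=0$ would force $\eta=0$.
Multiplying by $\bar\zeta$ and taking real parts, we obtain
$0<\bar\zeta\cdot P\zeta=-\Im(\eta\cdot v)$.
\end{proof}

\begin{lemma}\label{lem:cube}
Near $S$, the equation $G[V]=0$ has a solution $V=W_0+\sigma^3$, where
$\sigma$ is $\rho$ times a positive analytic function. For small $\delta>0$,
we have $V_{tt}>0$ on $\{0<\rho<\delta\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:symbol}, Theorem~\ref{thm:CK} applies. It gives a solution
$V=W_0+h\rho^3$ with $h$ analytic near $S$. Since $DV=DW_0+O(\rho^2)$ and
$D^2V=D^2W_0+6h\rho\,D\rho\otimes D\rho+O(\rho^2)$,
\[
0=G[V]=\rho\,\bigl(1+6h\,G^{jl}\rho_j\rho_l\bigr)+O(\rho^2).
\]
So $h>0$ on $S$, again by Lemma~\ref{lem:symbol}. Put $\sigma:=h^{1/3}\rho$.
Then
\[
V_{tt}=3\sigma\,\bigl(2\sigma_t^2+\sigma\sigma_{tt}\bigr).
\]
By \eqref{eq:rho}, at each point of $S$ either $\sigma_t\neq0$ or
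$\sigma_{tt}>0$. In both cases $V_{tt}>0$ at all nearby points where
$\sigma>0$. This suffices, because the compact sets $\{0\le\rho\le\delta\}$
shrink to $S$ as $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
On $U:=\{\rho<\delta\}$, let $W:=W_0$ in $K$ and $W:=V$ in $U\setminus K$.
Then $W\in C^2(U)$ and $W\ge W_0$. Each nonempty section
$U_y:=\{t:(y,t)\in U\}$ is an open interval. On it, $W_t$ vanishes where
$(y,t)\in K$, and $W_{tt}>0$ elsewhere. Hence $X=(y,W_t)$ maps $K$ onto the
disc
\[
\Gamma:=\{(y,0):|y|\le d\},
\]
and maps $U\setminus K$ injectively into $\R^3\setminus\Gamma$. For
$(y,z)\in X(U)$, define
\begin{equation}\label{eq:u}
u(y,z):=\max_{t\in U_y}\bigl(zt-W(y,t)\bigr).
\end{equation}
By convexity in $t$, the maximum is attained exactly where $W_t(y,t)=z$.

\smallskip
\emph{The domain and the Lipschitz bound.}
For $(y_0,z_0)\in X(U)$, the maximizers form a point or a compact subinterval
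of $U_{y_0}$. So there are $t_-<t_+$ in $U_{y_0}$ with
$W_t(y_0,t_-)<z_0<W_t(y_0,t_+)$. These inequalities persist for $(y,z)$ near
$(y_0,z_0)$. Such points therefore lie in $X(U)$, and their maximizers lie in
$[t_-,t_+]$. Thus $X(U)$ is open, and $u$ is locally a maximum of uniformly
Lipschitz functions. Let $\Omega$ be a thin ellipsoid with
$\Gamma\subset\Omega\Subset X(U)$. Then $u\in C^{0,1}(\Omega)$. By
Lemma~\ref{lem:dual}, $u$ is an analytic solution in $\Omega\setminus\Gamma$,
and there $Du=(-D_yW(y,t),t)$, where $t$ is the maximizer.

\smallskip
\emph{The jump.}
Fix $(y_0,0)\in\Gamma$, and let $(y,z)\to(y_0,0)$ with $z\neq0$. Any limit
$t_*$ of the maximizers satisfies $W_t(y_0,t_*)=0$ and $\rho(y_0,t_*)\ge0$, so
$|t_*|=T(y_0)$. When $|y|\le d$, the maximizer has the sign of $z$. Hence
\begin{equation}\label{eq:jump}
Du(y,z)\longrightarrow\bigl(-y_0,\pm T(y_0)\bigr)
\qquad\text{as }(y,z)\to(y_0,0),\quad \pm z>0 .
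\end{equation}
So $u_z$ jumps by $2T>0$ across $\Gamma\setminus\partial\Gamma$, and
$u\notin C^1(\Omega)$.

\smallskip
\emph{The viscosity inequalities.}
Let $(y_0,0)$ be any point of $\Gamma$, possibly on $\partial\Gamma$. Since
$W_t=W_{tt}=0$ at $(y_0,0)$, the choice $t=\Lambda z$ in \eqref{eq:u} gives
\[
u(y_0,z)\ge u(y_0,0)+\Lambda z^2+o(z^2)\qquad\text{as }z\to0,
\]
for every $\Lambda>0$. So no $C^2$ function touches $u$ from above at
$(y_0,0)$.

Suppose that $\varphi$ touches $u$ from below at $(y_0,0)$, and put
$t:=\varphi_z(y_0,0)$. By \eqref{eq:jump}, $|t|\le T(y_0)$, that is,
$(y_0,t)\in K$. Since $W\ge W_0$, we have $u(y,0)\le-|y|^2/2$, with equality at
$y_0$. Thus Lemma~\ref{lem:test} applies with $f=-|y|^2/2$ and $p=(-y_0,t)$.
The $\mu_j$ are then the eigenvalues of $-B(p)^{-1}$, so the bound in that
lemma is exactly \eqref{eq:phase}. At the contact point,
\[
F(D\varphi,D^2\varphi)<\vartheta(y_0,t)\le\Theta .
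\]
Hence $u$ is a viscosity solution in $\Omega$.
\end{proof}

\begin{remark}
For the classical special Lagrangian equation, $P$ is replaced by the identity
and the phase of $W_0$ is constant. A quadratic is enough here only because
the SLCE depends on the gradient.
\end{remark}

\end{document}
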